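\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\tL{\widetilde L}
\newcommand\tcL{\widetilde{\mathcal L}}
\newcommand\dl{^{\vee}}
\newcommand\dbar{\overline\partial}
\newcommand\Four{\operatorname{\mathbf{Four}}}
\newcommand\DR{\operatorname{\mathbf{DR}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pp}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Floer complex and Fourier transform via parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Arinkin and Polishchuk on the Fourier
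transform for symplectic families of tori. Over a circle, the comparison with
the Floer complex follows from one estimate on parallel transport and one
integral formula, with no division into cases. That every bundle on the mirror
elliptic curve is a Fourier transform is proved by diagonalizing a holonomy,
without Atiyah's classification.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to simplify the proofs in the paper \cite{AP} of
D.~Arinkin and A.~Polishchuk, which gives a geometric explanation of the mirror
symmetry for elliptic curves established in \cite{PZ}. They attach a holomorphic
vector bundle to a Lagrangian multisection of a torus fibration with a local
system (see also \cite{LYZ}). They identify its Dolbeault complex with a de Rham
complex of rapidly decreasing sections. When the base is a circle, they show
that this complex is quasi-isomorphic to the Floer complex, and that every
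bundle on the mirror curve occurs. We prove all these statements. The
simplifications concern the two results over a circle, where the work lies; the
rest is the Fourier series computation of \cite{AP}.

In \cite[\S4.2]{AP}, the comparison with the Floer complex passes to an auxiliary
subcomplex and resolves it by complexes attached to pieces of the lifted
Lagrangian. Circles, bounded intervals and two kinds of unbounded intervals are
then treated separately, the last two by reduction to a Gaussian model. Our
observation is that parallel transport contracts exponentially along every
gradient trajectory, at a rate independent of the trajectory. It makes no
difference whether the trajectory ends at an intersection point, escapes to
infinity, or winds around a circle forever. One formula therefore solves the
differential equation on all pieces at once, with uniform bounds, even when there
are infinitely many pieces. The theorem follows by taking the jumps of the
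solution, and the quasi-isomorphism is an explicit map of the original complexes.

Cutting the Lagrangian at the intersection points of degree one is an idea of
\cite{AP}. Our formula is a twisted one-dimensional form of the homotopy of
Harvey and Lawson \cite{HL} (see \cite{HM} for non-compact manifolds). That
homotopy was brought into mirror symmetry by Kontsevich and Soibelman \cite{KS},
and Kajiura \cite{Ka1,Ka2} applied it to straight lines. The resulting map is the
integration over cells familiar from Morse theory \cite{La}. Chan and Suen
\cite{CS} use Witten deformation to treat certain Lagrangian sections, in any
dimension, all of whose intersection points have degree zero.

To show that every bundle occurs, \cite{PZ} and \cite{AP} quote the
classification of bundles on an elliptic curve \cite{At2,Oda}. A later proof of
the classification \cite{HP} uses stability and the Fourier--Mukai transform. We
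need none of these. An indecomposable bundle has a connection with constant
scalar curvature, by the argument that Atiyah \cite{At1} gave for Weil's theorem
\cite{W}; we reproduce it in full. After one correction of this connection, the
eigenvalues of its holonomy along the fibers trace out the required Lagrangian.
Inverting the transform by such a spectral construction is standard
\cite{BMP,GJK}, as is the study of projectively flat bundles on tori through
their monodromy \cite{Ma}.

\subsection{Organization}
Section \ref{Main} sets up the objects and states the theorems, with the same
numbers as in \cite{AP}. Section \ref{Fam} proves the statements that hold over
any base. Sections \ref{Ell} and \ref{Flo} prove the two statements over a
circle, and are independent of each other.

\subsection{Notation}
Manifolds and bundles are smooth, bundles are complex, and $i=\sqrt{-1}$. The
curvature of a connection $\nabla$ is $\nabla^2$. A \emph{local system} is a
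bundle with a flat connection. A connection on a holomorphic bundle is
\emph{compatible} if its $(0,1)$-part is $\dbar$.

Serre duality \cite{S} is used once, in Section \ref{Ell}, in the following form.
Let $E$ be a holomorphic bundle on a compact Riemann surface. An
$\End E$-valued $(1,1)$-form $\beta$ equals $\dbar\alpha$ for some
$\End E$-valued $(1,0)$-form $\alpha$ if and only if $\int\tr(\phi\beta)=0$ for
all holomorphic endomorphisms $\phi$ of $E$.

\section{Main results}\label{Main}

\subsection{}
Let $M\to B$ be a symplectic family of tori, that is, a Lagrangian torus
fibration with a Lagrangian section. As in \cite{AP}, we use action-angle
coordinates to write $M=T\dl_B/\Gamma$, where the lattice $\Gamma$ is locally
spanned by the differentials of coordinates $x_1,\dots,x_n$ on $B$. Let $y_j$
and $\theta_j$ be the corresponding fiber coordinates on $T\dl_B$ and $T_B$, and
put $\tau=\sum y_j\,dx_j$. The mirror of $M$ is $M\dl=T_B/\Gamma\dl$, with
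holomorphic coordinates $z_j=x_j+i\theta_j$.

Sections of the \emph{Poincar\'e bundle} $\cP$ on $M\times_BM\dl$ are functions
$f$ on $T\dl_B\times_BM\dl$ satisfying
\[
f(x,y+g,\theta)=e^{-2\pi i\langle g,\theta\rangle}f(x,y,\theta)
\qquad(g\in\Gamma_x).
\]
Its connection is $d+2\pi i\sum y_j\,d\theta_j$.

Throughout, $L\to M$ is a Lagrangian immersion such that $L\to B$ is a finite
covering, and $\cL$ is a local system on $L$. The \emph{Fourier transform}
$\Four(L,\cL)$ is the direct image of $\cP\otimes\cL$ under the finite covering
$L\times_BM\dl\to M\dl$ (we omit pull-backs from the notation). It is a bundle
with connection.

\begin{Th}\label{hol}
(i) The $(0,1)$-part of the connection on $\Four(L,\cL)$ has square zero, and so
defines a holomorphic structure.

(ii) If $B$ is a circle, every holomorphic vector bundle on $M\dl$ is isomorphic
to some $\Four(L,\cL)$. For an indecomposable bundle, $L$ can be chosen embedded.
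\end{Th}

\subsection{}
Put $\tL=L\times_MT\dl_B$. This is a covering of $B$ on which $\tau$ is closed.
Let $\tcL$ be the pull-back of $\cL$ to $\tL$, with the flat connection
$\nabla^{\cL}-2\pi\tau$. Its covariant derivatives are the commuting operators
\[
D_j=\nabla^{\cL}_{x_j}-2\pi y_j.
\]
Fix any Hermitian metric on $\cL$ and pull it back to $\tL$. A section $s$ of
$\tcL$ is \emph{rapidly decreasing} if $|y|^k|s|$ is bounded over compact subsets
of $B$, for every $k\ge0$. Let $\cS$ be the space of smooth sections that are
rapidly decreasing together with all their derivatives
$D_{j_1}\cdots D_{j_m}s$. The complex $\DR(\tcL)$ consists of forms on $B$ with
coefficients in $\cS$, with differential $\sum dx_j\wedge D_j$.

\begin{Th}\label{dR}
The Dolbeault complex of $\Four(L,\cL)$ is isomorphic to $\DR(\tcL)$.
\end{Th}

\subsection{}\label{circle}
Let $B$ be an oriented circle. Taking for $dx$ the positive generator of
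$\Gamma$, we have $B=\R/\ell\Z$ for some $\ell>0$. Now $y$ is a proper function
on $\tL$, and $\DR(\tcL)$ is the complex $D:\cS\to\cS$, where
$D=\nabla_x^{\cL}-2\pi y$.

Assume that $\cL$ is \emph{quasi-unitary}: the eigenvalues of its monodromies
have modulus $1$. Assume also that $L$ is transversal to the zero section. This
means that $y'=dy/dx$ does not vanish at the zeros of $y$. The zeros thus form
two finite sets, which alternate along $\tL$:
\[
Z^+=\{y=0,\ y'<0\},\qquad Z^-=\{y=0,\ y'>0\}.
\]
The \emph{Floer complex} $\cF(\cL)$ is
\[
d_F:F^0=\bigoplus_{c\in Z^+}\tcL_c\longrightarrow
F^1=\bigoplus_{c\in Z^-}\tcL_c.
\]
Here $d_F$ is the signed sum of the parallel transports in $\tcL$ along the arcs
that run from $Z^+$ to $Z^-$ and contain no other zero of $y$. The sign is $+$ if
$x$ increases along the arc, and $-$ otherwise.

For $c\in Z^-$, let $U_c$ be the component of $\tL\setminus Z^+$ containing $c$.
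These are disjoint intervals, possibly unbounded. Trivialize $\tcL$ on $U_c$ by
parallel transport to $c$, and define $I:\cS\to F^1$ by
\[
I(a)_c=-\int_{U_c}a\,dx.
\]

\begin{Th}\label{Fuk}
These integrals converge, and the maps $s\mapsto s|_{Z^+}$ in degree $0$ and $I$
in degree $1$ form a quasi-isomorphism $\DR(\tcL)\to\cF(\cL)$.
\end{Th}

\begin{Rem}
On three points we follow what the proofs in \cite{AP} use, rather than the
wording of \cite[\S1]{AP}.

(a) $L$ may be immersed, as in \cite[\S3.1]{AP}. Theorem \ref{hol}(ii) requires
this. Indeed, disjoint sections of $M$ are homotopic, so an embedded $L$ giving a
bundle of rank $2$ and odd degree is a connected double cover of $B$. That bundle
is invariant under tensoring with a line bundle of order $2$, whereas
$\mathcal O\oplus\mathcal O(\mathrm{pt})$ is not.

(b) Rapid decrease is locally uniform on $B$, as it is in \cite{CS}. Without
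uniformity, the Fourier series of \cite[\S3.3]{AP} need not be continuous.

(c) The points of degree $0$ are the local minima of a primitive of $-\tau$, as
in Case 3a of \cite[\S4.2]{AP}. This sign is forced by the connection: on the
line $y=-x$, the kernel of $D$ contains $e^{-\pi x^2}$.
\end{Rem}

\section{Fourier series in families}\label{Fam}

\subsection{Proof of Theorem \ref{hol}(i)}
By the definition of $\cP$, a section of $\Four(L,\cL)$ is a smooth family
$\sigma(q,\theta)\in\tcL_q$, where $(q,\theta)\in\tL\times_BM\dl$, such that
\begin{equation}\label{quasi}
\sigma(q+g,\theta)=e^{-2\pi i\langle g,\theta\rangle}\sigma(q,\theta)
\qquad(g\in\Gamma).
\end{equation}
The connection is $\nabla=\nabla^\cL+2\pi i\sum y_j\,d\theta_j$. In the local
coordinates $(x,\theta)$ we therefore have
\begin{equation}\label{dbar}
2\nabla_{\bar z_j}=\nabla_{x_j}+i\nabla_{\theta_j}
=D_j+i\,\partial/\partial\theta_j.
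\end{equation}
These operators commute, because the $D_j$ commute and do not involve $\theta$.
\qed

\subsection{Proof of Theorem \ref{dR}}
Put $(\Phi\sigma)(q)=\int\sigma(q,\theta)\,d\theta$, the average over the fiber
of $M\dl$. We claim that $\Phi$ is a bijection from the sections of
$\Four(L,\cL)$ to $\cS$. This can be checked over a coordinate ball
$U\subset B$, one sheet of $L$ at a time. Choose a flat frame of $\cL$ on the
sheet, and a lift $q(x)$ of the sheet to $\tL$.

By \eqref{quasi}, $\sigma$ amounts to an arbitrary smooth vector-valued function
$\sigma(q(x),\theta)$ on $U\times(\R/\Z)^n$, and its Fourier coefficients are
$s_g(x)=(\Phi\sigma)(q(x)+g)$. Smooth functions correspond exactly to the
families $(s_g)$ all of whose $x$-derivatives decay faster than any power of
$|g|$, locally uniformly in $x$. Now $D_j$ acts on $s_g$ as
$\partial/\partial x_j-2\pi(y_j(q(x))+g_j)$. So monomials in the $D_j$ and
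monomials in the $\partial/\partial x_j$ are combinations of each other, with
coefficients smooth in $x$ and polynomial in $g$. The decay condition on $(s_g)$
is therefore the one that defines $\cS$, which proves the claim.

Averaging kills $\partial/\partial\theta_j$, so \eqref{dbar} gives
$\Phi\circ2\nabla_{\bar z_j}=D_j\circ\Phi$. Extend $\Phi$ to forms by matching
$dx_j$ with its $(0,1)$-part $d\bar z_j/2$, a rule independent of coordinates.
Then $\Phi$ carries $\dbar$ to $\sum dx_j\wedge D_j$. \qed

\section{Bundles on the elliptic curve}\label{Ell}

Here $B=\R/\ell\Z$, so $M\dl=\C/(\ell\Z+i\Z)$ with coordinate $z=x+i\theta$.

\subsection{Connections with scalar curvature}

\begin{Lm}[Weil, Atiyah]\label{Weil}
An indecomposable holomorphic bundle $E$ on $M\dl$ has a compatible connection
with curvature $2\pi i\mu\,dx\wedge d\theta$ for some $\mu\in\R$.
\end{Lm}

\begin{proof}
Let $R$ be the curvature of a compatible connection. Any other compatible
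connection differs from it by an $\End E$-valued $(1,0)$-form $\alpha$, and has
curvature $R+\dbar\alpha$. By Serre duality, we must find $\mu$ such that
\[
\int\tr\bigl(\phi\,(R-2\pi i\mu\,dx\wedge d\theta)\bigr)=0
\]
for all holomorphic endomorphisms $\phi$. This integral does not depend on the
connection. The case $\phi=1$ determines $\mu$, which is real because
$\int\tr R=-2\pi i\deg E$.

The characteristic polynomial of $\phi$ has constant coefficients, so the
generalized eigenspaces of $\phi$ decompose $E$. Hence $\phi$ is a scalar plus a
nilpotent, and we may assume that $\phi$ is nilpotent. The sheaves $\ker\phi^k$
have torsion-free quotients, so on a curve they form a flag of subbundles. Gluing
the trivial connections of local holomorphic frames adapted to the flag, we get a
compatible connection that preserves it. For this connection, both $\phi$ and
$\phi R$ map each term of the flag into the previous one, so their traces vanish.
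\end{proof}

\subsection{Proof of Theorem \ref{hol}(ii)}
Since $\Four$ takes disjoint unions to direct sums, we may assume that the bundle
$E$ is indecomposable. Take $\nabla$ as in Lemma \ref{Weil}. Let $A$ be the
automorphism of $E$ given by holonomy around the fibers of $M\dl\to B$, in the
direction of increasing $\theta$. Over an interval of $B$, the connection
$\nabla-2\pi i\mu x\,d\theta$ is flat and has holonomy $e^{2\pi i\mu x}A$. It
induces the same connection on $\End E$ as $\nabla$ does. Hence
\begin{equation}\label{par}
e^{2\pi i\mu x}A\quad\text{is a horizontal section of }\End E.
\end{equation}

Let $N$ act on the generalized $\lambda$-eigenspace of $A$ as
$\log|\lambda|+\log(A/\lambda)$, the second term being the nilpotent logarithm of
a unipotent operator. This rule commutes with conjugation, and gives the same $N$
when $A$ is multiplied by a number of modulus $1$. So $N$ is horizontal by
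\eqref{par}. The compatible connection
\[
\nabla-iN\,dz=\nabla-iN\,dx+N\,d\theta
\]
thus has the same curvature as $\nabla$. Its holonomy $Ae^{-N}$ acts on the
generalized $\lambda$-eigenspace of $A$ as the scalar $\lambda/|\lambda|$.
Replacing $\nabla$ by this connection, we may assume that $A$ is diagonalizable
with eigenvalues of modulus $1$.

Now put
\[
L=\{(x,y)\in M:\ e^{-2\pi iy}\text{ is an eigenvalue of $A$ over $x$}\}.
\]
By \eqref{par}, over an interval of $B$ the set $L$ is a finite union of disjoint
segments $y=\mu x+\mathrm{const}$, and the eigenspaces of $A$ are subbundles
preserved by $\nabla$. So $L$ is an embedded Lagrangian curve covering $B$. The
eigenspaces $\ker(A-e^{-2\pi iy})$ form a bundle with connection $W$ on
$L\times_BM\dl$, whose direct image on $M\dl$ is $(E,\nabla)$.

On $L\times_BM\dl=L\times\R/\Z$, both $W$ and $\cP$ have curvature
$2\pi i\mu\,dx\wedge d\theta$, and both have holonomy $e^{-2\pi iy}$ around
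$\R/\Z$. Thus $W\otimes\cP^{-1}$ is flat with trivial holonomy around $\R/\Z$.
It is therefore the pull-back of a local system $\cL$ on $L$, and
$E\simeq\Four(L,\cL)$. \qed

\section{Comparison with the Floer complex}\label{Flo}

We keep the assumptions of Section \ref{circle}. The function $y'$ descends to
the compact curve $L$, so $|y'|\le K$ for some constant $K$.

\subsection{Parallel transport}
For $q\in\tL$, let $q_t$ ($t\in\R$) be the path in $\tL$ with $q_0=q$ and
$dx/dt=1$. Let $P_t:\tcL_{q_t}\to\tcL_q$ be the parallel transport back along
this path. For a smooth section $s$ we have
\begin{equation}\label{der}
\frac{d}{dt}\,P_t\,s(q_t)=P_t\,(Ds)(q_t).
\end{equation}

If $y(q)\ne0$, move $t$ from $0$ in the direction given by the sign of $y(q)$,
and let $b=b(q)$ be the first value at which $y(q_t)=0$. If there is none, put
$b=\pm\infty$ according to the direction. For $q\in Z^+$, put $b=0$. This defines
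$b$ on $\tL\setminus Z^-$, and $q_b\in Z^+$ whenever $b$ is finite.

\begin{Lm}\label{contr}
There are $C,\varepsilon>0$ such that $\|P_t\|\le Ce^{-\varepsilon|t|}$ for all
$q\in\tL\setminus Z^-$ and all real $t$ between $0$ and $b(q)$.
\end{Lm}

\begin{proof}
The continuous function $q\mapsto\int_0^1|y(q_u)|\,du$ on $\tL$ is positive and
is at least $|y(q)|-K$. As $y$ is proper, this function has a lower bound
$\varepsilon>0$. Between $0$ and $b$, the sign of $y(q_u)$ is that of $u$, so
$\int_0^ty(q_u)\,du\ge\varepsilon(|t|-1)$. Now $P_t$ is the product of
$\exp(-2\pi\int_0^ty(q_u)\,du)$ and the parallel transport in $\cL$. The norm of
the latter is bounded by a polynomial in $|t|$, since $L$ is a finite union of
circles and $\cL$ is quasi-unitary.
\end{proof}

\begin{Pp}\label{Cauchy}
For $v\in F^0$ and $a\in\cS$, there is a unique bounded smooth section
$s=s_{v,a}$ of $\tcL$ on $\tL\setminus Z^-$ with $Ds=a$ and $s|_{Z^+}=v$. It is
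rapidly decreasing.
\end{Pp}

\begin{proof}
Integrate \eqref{der} from $0$ to $b$. By Lemma \ref{contr}, a bounded solution
must be given by the convergent expression
\begin{equation}\label{sol}
s(q)=P_b\,v(q_b)-\int_0^bP_t\,a(q_t)\,dt,
\end{equation}
where the first term is read as $0$ if $b$ is infinite.

Conversely, define $s$ by \eqref{sol}. Then $s|_{Z^+}=v$. For small $u$ we have
$b(q_u)=b(q)-u$, so $P_u\,s(q_u)$ is the right side of \eqref{sol} with the lower
limit $0$ replaced by $u$. Hence $s$ is smooth, and $Ds=a$ by \eqref{der}.

Finally, let $w=(1+|y|)^k$. Since $w(q)\le(1+K|t|)^kw(q_t)$, Lemma \ref{contr}
gives
\[
w(q)\,|s(q)|\le|v|\,\sup_{t\ge0}\rho(t)+\sup(w|a|)\int_0^\infty\rho(t)\,dt,
\qquad\rho(t)=C(1+Kt)^ke^{-\varepsilon t}.
\]
The right side is finite and independent of $q$.
\end{proof}

\subsection{Proof of Theorem \ref{Fuk}}
In a horizontal frame near $c\in Z^-$, the section $s_{v,a}$ is a primitive of
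the smooth function $a$ on each side of $c$. So it has one-sided limits, and it
extends smoothly across $c$ if and only if the jump
\[
J(v,a)_c=s_{v,a}(c-0)-s_{v,a}(c+0)
\]
vanishes. Just to the left of $c$ we have $y<0$, so the path in \eqref{sol} runs
to the left end of $U_c$. Just to the right of $c$, it runs to the right end.
Letting $q$ tend to $c$ from both sides in \eqref{sol}, we see that the integral
$I(a)_c$ converges and that
\[
J(v,a)=d_Fv-I(a).
\]

Consider the sequence
\begin{equation}\label{cone}
0\longrightarrow\cS\xrightarrow{\ s\,\mapsto\,(s|_{Z^+},\,Ds)\ }F^0\oplus\cS
\xrightarrow{\ (v,a)\,\mapsto\,d_Fv-I(a)\ }F^1\longrightarrow0.
\end{equation}
If $s\in\cS$ maps to $(v,a)$, then $s=s_{v,a}$ off $Z^-$ by uniqueness. So the
first map is injective, and $J(v,a)=0$. Conversely, if $J(v,a)=0$, then $s_{v,a}$
extends smoothly to $\tL$. The extension lies in $\cS$, since it is rapidly
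decreasing and $D^ms_{v,a}=D^{m-1}a$ for $m\ge1$. Lastly, $I$ is surjective, as
one sees by taking $a$ to be a bump function times a horizontal section on one
interval $U_c$.

Thus \eqref{cone} is exact. This says precisely that restriction to $Z^+$ and $I$
form a morphism of complexes whose cone is acyclic. \qed

\begin{Rem}
As distributions, $Ds_{v,a}=a-\sum_cJ(v,a)_c\,\delta_c$. So $v\mapsto s_{v,0}$
and $(u_c)\mapsto-\sum u_c\delta_c$ define a morphism from $\cF(\cL)$ to the
de Rham complex of distributions. Up to the sign in degree $1$, it is the
morphism described in \cite[\S1.3]{AP}. Its composition with the map of Theorem
\ref{Fuk} is homotopic, via $a\mapsto s_{0,a}$, to the inclusion of smooth
sections into distributions.
\end{Rem}

\end{document}
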